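# Finding a shortest even hole in $O(n^{7.83})$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic combinatorial algorithm that finds a shortest even hole of an $n$-vertex graph in $O(n^8)$ time. With fast matrix multiplication it runs in $O(n^{7.83})$ time. The best previous bound was $O(n^{23})$. The same method detects an even hole in $O(n^{7.38})$ time, improving the previous bound of $O(n^9)$.

## 1. Introduction

A *hole* is an induced cycle of length at least four. It is *even* if its length is even.

Conforti, Cornuéjols, Kapoor and Vušković [5] gave the first polynomial-time algorithm for detecting an even hole. The running time was reduced to $O(n^{31})$ by Chudnovsky, Kawarabayashi and Seymour [4], to $O(n^{19})$ by da Silva and Vušković [8], to $O(n^{11})$ by Chang and Lu [1], and to $O(n^9)$ by Lai, Lu and Thorup [10].

Cheong and Lu [2] showed that a *shortest* even hole can be found in $O(n^{31})$ time. Chiu, Lai and Lu [3] improved this to $O(m^7n^9)=O(n^{23})$, where $m$ is the number of edges. To our knowledge, [3] and [10] give the best previous bounds for the two problems. We improve both.

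**Theorem 1.** Let $G$ be a connected graph with $n$ vertices and $m$ edges. There are deterministic algorithms that either report that $G$ has no even hole, or find

- (a) a shortest even hole in $O(n^6m)$ time, without fast matrix multiplication;
- (b) a shortest even hole in $O(n^{7.83})$ time;
- (c) some even hole in $O(n^{7.38})$ time.

Disconnected graphs are handled one component at a time.

**Method.** The algorithms of [2, 3, 4] guess many vertices in order to destroy the shortcuts across a shortest even hole $C$. We instead keep one minimal shortcut and use it. It splits $C$ into two sides, and once one side is known, a single breadth-first search and a parity argument produce a shortest even hole. The main new results are Lemmas 5 and 6. They imply that either side can be recovered from the ends of the shortcut and just two further vertices, however many other shortcuts there are.

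Cleaning major vertices, choosing an extremal shortcut, and closing up two paths of opposite parity are ideas from [2, 4]. We break ties by weights as in Cook and Seymour [6].

We use the following known results. A vertex outside a hole $C$ is *major* for $C$ if it has three pairwise nonadjacent neighbours in $C$.

**Fact A** (Chang and Lu [1, Lemma 3.5 of the arXiv version], building on [4]). Let $C$ be a shortest even hole of a graph with no hole of length four. If the major vertices for $C$ do not form a clique, then some vertex of $C$ is adjacent to all of them.

**Fact B** (Farber [9]; Tsukiyama et al. [12]). A graph with no hole of length four has $O(n^2)$ maximal cliques. They can be listed in $O(n^3)$ time each.

**Fact C** (used only in Section 8). Two $n\times n$ matrices with entries $0,1$ can be multiplied in $O(n^{2.38})$ time [7]. Given $n$ vertex subsets $S$ of an $n$-vertex graph $G$, the components of all the graphs $G[S]$ can be found deterministically in $O(n^{2.38})$ time (Nogler, Totschnig and Vassilevska Williams [11]).

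## 2. Preliminaries

Write $V=V(G)$. We identify induced paths and cycles with their vertex sets. For a path $P$, let $|P|$ be its number of vertices, $\|P\|$ its length, and $P^*$ its interior. If $X=x_0\dots x_a$, then $X[i,j]=x_i\dots x_j$. We write $N[A]$ for the closed neighbourhood of a set $A$, $N_A(x)$ for $N(x)\cap A$, and $d_H$ for distance in $H$. All congruences are modulo 2.

Number the vertices $1,\dots,n$ and give vertex $i$ weight $2^n+2^{i-1}$. Distinct vertex sets have distinct weights, and a set with fewer vertices is lighter.

A path is *through* a set $A$ if its interior lies in $A$. Let $\operatorname{geo}_A(s,t)$ be the lightest $st$-path through $A$, if one exists. It is induced and unique. For an induced subgraph $H$ and $s,t\in H$, we call $\operatorname{geo}_H(s,t)$ a *geodesic* of $H$. Subpaths of geodesics are geodesics.

For fixed $A$ and $s$, all paths $\operatorname{geo}_A(s,t)$ can be found in $O(n^2)$ time. Run breadth-first search, radix-sort each layer by path weight, and give each new vertex the eligible parent whose path is lightest.

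In Sections 2–6, $G$ has an even hole but none of length at most six. Let $C$ be the lightest even hole and let $L=|C|$. Thus $C$ is a shortest even hole. We constantly use the following observation:

> Every induced cycle lighter than $C$, in particular every induced cycle with fewer than $L$ vertices, is odd.

The next classification is standard; compare [1].

**Lemma 2.** Every vertex $x\notin C$ with a neighbour in $C$ is major or is one of the following:

- *minor*: $N_C(x)$ is a subpath of $C$ with at most three vertices;
- a *bridge*: $x$ has exactly two neighbours in $C$, and they divide $C$ into two paths of odd length at least three;
- *double*: $N_C(x)$ consists of the ends of two disjoint edges, and deleting these two edges from $C$ leaves two paths of odd length.

*Proof.* If $N_C(x)$ lies in a three-vertex subpath, then $x$ is minor, since there is no hole of length four. Otherwise, each subpath of $C$ between cyclically consecutive neighbours of $x$ has length at most $L-3$. It forms with $x$ an induced cycle shorter than $C$, so it has odd length. Hence $|N_C(x)|$ is even.

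If $|N_C(x)|=2$, then $x$ is a bridge. If $|N_C(x)|\ge4$ and $x$ is not major, then $N_C(x)$ induces a bipartite graph with no stable set of size three. This graph has four vertices and a perfect matching, so $x$ is double. ∎

Call $C$ *exceptional* if some vertex is a bridge, or if $N_C(x)$ is a four-vertex subpath for some $x$. If $C$ is not exceptional, the two odd paths of every double vertex have length at least three.

**Cleaning.** There is an induced subgraph $H\supseteq C$ with no major vertices, of one of two types:

- *clique type*: $H=G-K$, where $K$ is a maximal clique;
- *star type*: $H=G-(N(z)\setminus\{z',z''\})$, where $z'zz''$ is a subpath of $C$.

Indeed, if some $z\in C$ is adjacent to all major vertices, use the star type. Otherwise, by Fact A, a maximal clique $K$ contains all major vertices, and $K$ cannot meet $C$.

Fix such an $H$. Put $Z=K$ for the clique type and $Z=N[z]\setminus\{z'\}$ for the star type. Then
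$$V\setminus Z\subseteq H,\qquad Z\cap H=\emptyset\ \text{ or }\ Z\cap H=\{z,z''\},\text{ respectively}. \tag{1}$$
In the star type, $z$ has no neighbour in $H-C$. We may also interchange the names $z',z''$ without changing $H$.

## 3. Completing a hole

Let $A$ and $P$ be induced paths, each with a designated first and last vertex, and let $|A|\ge2$. A *connector* for $(A,P)$ is an induced path $t_1\dots t_j$, with $j\ge2$ and disjoint from $A\cup P$, that has the following property. For each $R\in\{A,P\}$, the edges between the connector and $R$ are exactly the edge from $t_1$ to the first vertex of $R$ and the edge from $t_j$ to the last vertex of $R$.

The vertices eligible to be $t_1$ (*sources*), to be $t_j$ (*sinks*), and to be interior (*free vertices*) form three disjoint sets determined by $A$ and $P$. A shortest source-to-sink path through the free vertices is a shortest connector. It can be found in $O(m)$ time.

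The procedure $\mathrm{Complete}(X,P)$ does nothing unless $X$ and $P$ are induced paths. It considers each path $A$ obtained from $X$ by deleting none, one or both ends, such that $|A|\ge2$ and $|A|\not\equiv|P|$. It finds a shortest connector $T$ for $(A,P)$, if there is one. Exactly one of the induced cycles $A\cup T$ and $P\cup T$ is even, and the procedure records that even hole.

Call $(X,P)$ a *bypass* if $X$ is a subpath of $C$, $P$ is an induced path, and for one of these paths $A$ we have $|P|<|A|$ and $C-A$ is a connector for $(A,P)$.

**Lemma 3.** If $(X,P)$ is a bypass, then $\mathrm{Complete}(X,P)$ records a shortest even hole.

*Proof.* For that $A$ we have $|T|\le L-|A|$, so both cycles have at most $L$ vertices. ∎

## 4. The lightest shortcut

For disjoint subpaths $U,U'$ of $C$, their *spans* are the two minimal subpaths of $C$ that contain both $U$ and $U'$ as subpaths.

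**Lemma 4.** If $C$ is not exceptional, then one of the following holds.

**(a)** Every subpath of $C$ of length at most $\lceil L/4\rceil$ is a geodesic of $H$.

**(b)** There is a bypass $(X,P)$ in which $X$ is a concatenation of two geodesics of $H$, and $P$ is the interior of the geodesic of $H$ between the ends of $X$.

**(c)** There are an induced path $P=p_1\dots p_k$ in $H-C$ and disjoint nonempty subpaths $U,U'$ of $C$ such that, with $r=k+1$:

- (c1) The edges between $P$ and $C$ are exactly those from $p_1$ to all of $U$ and from $p_k$ to all of $U'$.
- (c2) $|U|,|U'|\le3$ and $|U|\equiv|U'|$. If $k=1$, then $|U|=|U'|=2$.
- (c3) Both spans have length at least $r+3$ and congruent to $r+1$.
- (c4) $d_H(s,t)\ge\min(d_C(s,t),r)$ for all $s,t\in C$.
- (c5) If $s\in U$, $t\in U'$ and $d_C(s,t)>r$, then $\operatorname{geo}_H(s,t)$ has interior $P$.

*Proof.* A *shortcut* is a geodesic of $H$ with both ends in $C$ that is not a subpath of $C$. If there is none, then (a) holds. Otherwise choose a shortcut $R$ whose interior $P=p_1\dots p_k$ is lightest, and put $r=k+1$.

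Every geodesic of length less than $r$ with ends in $C$ is a subpath of $C$. This has three consequences:

- (c4) holds.
- $P\cap C=\emptyset$, since a vertex of $P\cap C$ would divide $R$ into two subpaths of $C$.
- Every subpath of $C$ of length less than $\min(r,L/2)$ is a geodesic.

Suppose $s\in N_C(p_1)$, $t\in N_C(p_k)$ and $d_C(s,t)>r$. Then $\operatorname{geo}_H(s,t)$ is a shortcut whose interior is no heavier than $P$, so its interior is $P$. This gives (c5).

If $L\le4(r-1)$, then (a) holds. So assume $L\ge4r-2$.

Suppose $k=1$. If $p_1$ were minor, it would have three consecutive neighbours in $C$ and be lighter than the middle one. Substituting it for that vertex would give a lighter even hole. So $p_1$ is double, and (c) holds with its two edges as $U,U'$.

Now let $k\ge2$. By (c4), $H$ has no double vertex. So $U=N_C(p_1)$ and $U'=N_C(p_k)$ are subpaths with at most three vertices. Label $C$ cyclically by the integers modulo $L$ so that $R$ runs from $0$ to $\alpha$, where $r\le\alpha\le L/2$. Regard $U$ as a subset of $[-2,2]$ and $U'$ as a subset of $[\alpha-2,\alpha+2]$. Put
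$$\sigma=\min U,\qquad \sigma'=\max U',\qquad \lambda=\sigma'-\sigma.$$

*Claim.* If some $p_i$ with $1<i<k$ has a neighbour $c\in C$, then $0<c<\alpha$ and $\lambda\le r+2$.

Here $r\ge4$, so $L/2\ge2r-1>r+2$. By (c4), $c$ is within $C$-distance $i+1\le k$ of every vertex of $U$, and within $C$-distance $k-i+2\le k$ of every vertex of $U'$.

Suppose $c\in[\alpha,L]$. As $k<\alpha$, the shortest arcs from $c$ to $0$ and to $\alpha$ together form $[\alpha,L]$. Then $L/2\le r+2$, a contradiction. So $0<c<\alpha$. The arcs $[\sigma,c]$ and $[c,\sigma']$ have length at most $k+2<L/2$, so they are shortest arcs. Hence $\lambda\le(i+1)+(k-i+2)=r+2$. This proves the claim.

Let $T=[\sigma',L+\sigma]$. Its length is at least $L/2-4\ge1$. By the claim, $P\cup T$ is an induced cycle. It is lighter than $C$, because $P$ is lighter than the interior of $[0,\alpha]$. Its length is $L-\lambda+r$, so $\lambda-r$ is odd and positive.

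Suppose $\lambda=r+1$, and let $X=[\sigma,\sigma']$. Then $(X,P)$ is a bypass, with $A=X^*$. Since $r+1\le2(r-1)$, the path $X$ is a concatenation of two geodesics. Since $d_C(\sigma,\sigma')=r+1$, the geodesic between its ends has interior $P$. So (b) holds.

Otherwise $\lambda\ge r+3\ge6$. Then $U$ and $U'$ are disjoint, and the claim gives (c1). The other span has length $\lambda'\ge L/2\ge r+2$. The arc $[\max U,\min U']$ forms with $P$ an induced cycle of length $L-\lambda'+r<L$. So $\lambda'-r$ is odd, which gives (c3). Finally, $\lambda+\lambda'=L+|U|+|U'|-2$ gives (c2). ∎

### Notation for outcome (c)

There are two cases.

- **Theta case:** $|U|$ and $|U'|$ are odd. Let $u,v$ be the middle vertices of $U,U'$, and let $X,Y$ be the two $uv$-paths of $C$.
- **Prism case:** $|U|=|U'|=2$. Let $X,Y$ be the two paths left by deleting the edges $U,U'$ from $C$. Let $u\in U$ and $v\in U'$ be the ends of $X$.

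Either of the two paths may be named $X$. Write $X=x_0\dots x_a$ and $Y=y_0\dots y_b$, both directed from $U$ to $U'$.

By (c1) and (c3), $(X,P)$ is a bypass: take $A$ to be the interior of the span containing $X$. Also $a,b\ge r+1$, so by (c5) the interior of $\operatorname{geo}_H(u,v)$ is $P$.

For $E\subseteq\{u,v\}$, let $W(P,u,v,E)$ be the set of vertices $w\notin P\cup\{u,v\}$ whose neighbours in $P$ are exactly the following:

- $p_1$, if $u\in E$ and $w$ is adjacent to $u$;
- $p_k$, if $v\in E$ and $w$ is adjacent to $v$.

For $E=\emptyset$ this set is $V\setminus N[P]$. In outcome (c), put $u$ in $E$ exactly when $|U|=3$, put $v$ in $E$ exactly when $|U'|=3$, and let
$$W=W(P,u,v,E)\cap H .$$
Then $X^*\cup Y^*\subseteq W$.

For $1\le i\le a-1$, a *left detour* to $x_i$ is an induced path from $u$ to $x_i$ through $W\setminus N[v]$ that is lighter than $X[0,i]$. A *right detour* to $x_i$ is an induced path from $v$ to $x_i$ through $W\setminus N[u]$ that is lighter than $X[i,a]$. Their lengths are at most $i$ and $a-i$, respectively. There is no left detour to $x_1$ and no right detour to $x_{a-1}$.

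Call $X$ *plain* if, for some $1\le i\le a-2$, there is no left detour to $x_i$ and no right detour to $x_{i+1}$.

## 5. The theta case

In the theta case put $\rho=r-|E|\ge1$. Then:

- (T1) $a,b\ge\rho+3$ and $a\equiv b\equiv\rho+1$.
- (T2) Every induced $uv$-path through $W$ of length less than $L-\rho$ has length congruent to $a$.
- (T3) Every path of $G[W\cup\{u,v\}]$ between $s,t\in C$ has length at least $\min(d_C(s,t),\rho)$.

Indeed, (T1) and (T3) follow from (c3) and (c4). For (T2), if $D$ is such a path, then $(D\setminus E)\cup P$ is an induced cycle with $\|D\|+\rho$ vertices.

The next lemma uses only these three properties.

**Lemma 5.** Let $X=x_0\dots x_a$ and $Y=y_0\dots y_b$ be the two $uv$-paths of $C$. Let $X^*\cup Y^*\subseteq W\subseteq V\setminus\{u,v\}$, and suppose (T1)–(T3) hold for some $\rho\ge1$. Then either $X$ is plain, or there are $i$ and $s\in Y^*$ such that every detour to $x_i$ has an interior vertex adjacent to $s$.

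*Proof.* We analyse detours to $x_i$ for $2\le i\le a-2$. Statements about left detours hold symmetrically for right detours.

Let $Q$ be a left detour to $x_i$. Some vertex of $Q^*$ has a neighbour in $Y^*$. Otherwise a shortest $uv$-path in $G[Q\cup X[i,a]]$, which is lighter than $X$ and has the parity of $X$ by (T2), would form with $Y$ an even hole lighter than $C$.

Call the last such vertex $p$ the *exit* of $Q$. Its *position* $h\ge1$ is its distance from the start of $Q$. The *tail* is the subpath of $Q$ from $p$ to $x_i$. The tail has length at most $i-h$ and is disjoint from $Y$. Only its first vertex $p$ has neighbours in $Y$, and $p$ is not adjacent to $v$.

Let $y_j$ and $y_l$ be the first and last neighbours of $p$ in $Y$, so $1\le l\le b-1$. Let $J$ be a shortest $pv$-path in the graph induced by the tail and $X[i,a]$. Then $2\le\|J\|\le a-h$. The induced cycle $J\cup Y[l,b]$ has length $\|J\|+1+b-l<L$, so
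$$\|J\|\equiv b-l. \tag{2}$$

**Claim 1.** $h\ge\min(l,\rho)$.

Suppose $h<l$ and $h<\rho$. By (T3), any vertex of $C$ equal or adjacent to a vertex preceding $p$ on $Q$ is within $C$-distance $h$ of $u$. Since $h<\min(i,l,a,b)$, no vertex of $X[i,a]\cup Y[l,b]$ is that close to $u$.

So the part of $Q$ from $u$ to $p$ extends to an induced $uv$-path both by $J$ and by $Y[l,b]$. These paths have lengths $h+\|J\|\le a$ and $h+1+b-l\le b$. By (2) their parities differ, contrary to (T2).

**Claim 2.** $N_Y(p)$ is an edge of $Y$ or is $\{y_{b-1}\}$.

Otherwise $j\le b-2$ and $l-j\ne1$. The induced $uv$-path $Y[0,j]\cup J$ has length
$$j+1+\|J\|\le a+j+1-h.$$
By Claim 1 this is at most $\max(a+1,L-1-\rho)$, which is less than $L-\rho$. By (T2) and (2), $l-j$ is odd, and hence at least three. Then $y_0\dots y_j\,p\,y_l\dots y_b$ is an induced $uv$-path of length $b+2-(l-j)$, contrary to (T2).

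Call a left exit *special* if $N_Y(p)=\{y_{b-1}\}$, and a right exit *special* if $N_Y(p)=\{y_1\}$.

**Claim 3.** If a left detour to $x_i$ has a special exit, then $2i\ge a+\rho+1$. Symmetrically, a special right exit implies $2i\le a-\rho-1$.

Suppose $p$ is a special left exit and $2i<a+\rho$. By Claim 1, $h\ge\rho$. Let $J'$ be a shortest $up$-path in the graph induced by the tail and $X[0,i]$. Then $\|J'\|\le2i-h<a$.

The induced cycle $J'\cup Y[0,b-1]$ has length $\|J'\|+b<L$, so $\|J'\|\not\equiv b$. But $J'$ followed by $y_{b-1}v$ is an induced $uv$-path of length $\|J'\|+2\le a+1<L-\rho$, contrary to (T2). Hence $2i\ge a+\rho$. The claim follows because $a+\rho$ is odd.

**Claim 4.** Let $p,q$ be non-special exits of detours to the same $x_i$. Then $N_Y(p)=N_Y(q)$ if either

- (i) one detour is left and the other is right; or
- (ii) both are right and $2i\ge a+\rho-1$.

Suppose $N_Y(p)=\{y_j,y_{j+1}\}$ and $N_Y(q)=\{y_l,y_{l+1}\}$, where $\delta=l-j\ge1$. Let $M$ be a shortest $pq$-path in the graph induced by the two tails. Then:

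- $M\cup Y[j+1,l]$ is an induced cycle of length $\|M\|+1+\delta$;
- $Y[0,j]\cup M\cup Y[l+1,b]$ is an induced $uv$-path of length $b+\|M\|+1-\delta$.

If the cycle is odd, the path has the parity forbidden by (T2). Since $\delta\le b-1$, we get a contradiction once we show
$$\|M\|\le a-2\quad\text{and}\quad\|M\|+1-\delta<a-\rho. \tag{3}$$

In case (ii), $\|M\|\le2(a-i-1)\le a-\rho-1$, which gives (3).

In case (i), let $h,h'$ be the positions of the left and right exits. Then $\|M\|\le a-h-h'$, so it suffices to show $h+h'+\delta\ge\rho+2$. This is clear if $h\ge\rho$ or $h'\ge\rho$. Otherwise, let the left exit be adjacent to $y_e,y_{e+1}$ and the right exit to $y_f,y_{f+1}$. Claim 1 gives $h\ge e+1$ and $h'\ge b-f$. As $\delta=|e-f|$, we get $h+h'+\delta\ge b+1\ge\rho+2$. This proves Claim 4.

**Conclusion.** Suppose some $x_i$ has both left and right detours and none of their exits is special. By Claim 4(i), all these exits have the same neighbours in $Y$, and the lemma holds. By Claim 3, this applies if $x_{\lfloor a/2\rfloor}$ has both kinds of detour.

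So, interchanging $u$ and $v$ if necessary, we may assume that $x_c$ has no left detour for some $c\in\{\lfloor a/2\rfloor,\lceil a/2\rceil\}$. Assume also that $X$ is not plain. Then $x_{a-2}$ has a left detour. Let $I>c$ be least such that $x_I$ has a left detour. Since $X$ is not plain, $x_I$ also has a right detour.

As $2I>a$, no right detour to $x_I$ has a special exit. We are therefore done unless some left detour to $x_I$ has one. In that case put $i=I-1$. Claim 3 gives $2i\ge a+\rho-1\ge a$. There is no left detour to $x_i$, and by Claim 3 no right detour to $x_i$ has a special exit. By Claim 4(ii), all exits of detours to $x_i$ have the same neighbours in $Y$. (If there are no such detours, any $s$ works.) ∎

## 6. The prism case

In the prism case $W=H\setminus N[P]$, $L=a+b+2$, $a,b\ge k+2$ and $a\equiv b\equiv k$. The set $P\cup Y$ is an odd induced cycle with $k+b+1$ vertices.

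**Lemma 6.** In the prism case, either $X$ is plain, or there are $i$ and a subpath $D$ of $Y$ such that:

- every detour to $x_i$ has an interior vertex with a neighbour in $D$; and
- either $|D|=1$, or $|D|\le\min(3,k+1)$ and every vertex of $D$ has a neighbour in $H-C$.

*Proof.* Let $Q$ be a left detour to $x_i$, and let $X'$ be a shortest $uv$-path in $G[Q\cup X[i,a]]$. Then $X'$ is lighter than $X$. The induced cycle $X'\cup P$ is shorter than $C$, so $\|X'\|\equiv k\equiv a$. Hence some vertex of $Q^*$ has a neighbour in $Y$, as otherwise $X'\cup Y$ would be an even hole lighter than $C$.

Call the last such vertex the *exit*. Define its position and tail as before, and do the same for right detours. Exits lie in $H-C$. A tail is disjoint from $Y\cup N[P]$, and only its first vertex has neighbours in $Y$. If an exit at position $h$ is adjacent to $y_t$, then (c4) gives
$$h\ge\min(t,k)\ \text{ for a left exit},\qquad h\ge\min(b-t,k)\ \text{ for a right exit}. \tag{4}$$

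**Claim 1.** For no exit $p$ is $N_Y(p)$ an edge.

By symmetry, suppose $p$ is a left exit at position $h$ with $N_Y(p)=\{y_j,y_{j+1}\}$. Let $J$ be a shortest $pv$-path in the graph induced by the tail and $X[i,a]$, so $|J|\le a+1-h$. The induced cycles $J\cup Y[j+1,b]$ and $J\cup P\cup Y[0,j]$ have
$$|J|+b-j\quad\text{and}\quad|J|+k+j+1$$
vertices. The first number is less than $L$. So is the second, because $h\ge\min(j+1,k)$ by (4). Their sum is odd, so one of them is even, a contradiction.

**Claim 2.** Every exit $p$ is of one of two kinds:

- *local*: $N_Y(p)$ is a subpath with one or three vertices, whose middle vertex we call the *centre* of $p$;
- *split*: $k=1$, and $N_C(p)$ is $\{u,y_0,y_j,y_{j+1}\}$ or $\{y_j,y_{j+1},y_b,v\}$, where $j$ is odd and $1\le j\le b-2$.

If $p$ is minor, this follows from Claim 1. Otherwise $p$ is double, so $k=1$ by (c4), and $a,b$ are odd.

The two edges of $p$ are not $U$ and $U'$, since then $\{u,p,v,p_1\}$ would be a hole of length four. They are not two edges $y_jy_{j+1}$ and $y_ly_{l+1}$ of $Y$ with $j<l$, since then $l-j$ would be even and $P\cup Y[0,j]\cup\{p\}\cup Y[l+1,b]$ would be a shorter even hole. Claim 1 excludes one edge in $X$ and one in $Y$.

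So exactly one of the edges is $U$ or $U'$. If the other is in $X$, then $p$ is local. If the other is in $Y$, then $p$ is split, with $j$ odd by Lemma 2. This proves Claim 2.

For distinct exits $p,q$ of detours to the same $x_i$, let $M(p,q)$ be a shortest $pq$-path in the graph induced by their tails. Fix $i=(a-1)/2$ when $k=1$. Every tail then has length at most $(a-1)/2$, so $P\cup Y\cup M(p,q)$ has at most $L$ vertices. It properly contains the cycle $P\cup Y$, so it is not itself an induced cycle. Hence
$$\text{if }k=1,\text{ every induced cycle in }P\cup Y\cup M(p,q)\text{ is odd.} \tag{5}$$

**Claim 3.** Let $p,q$ be local exits of detours to $x_i$. Suppose $k=1$, or one detour is left and the other is right. Then the centres of $p$ and $q$ are equal or adjacent.

Suppose not. Write $N_Y(p)=Y[j,j']$ and $N_Y(q)=Y[l,l']$, with the centre of $p$ first. Then $j<l$, $j'\le l$, $j'<l'$ and $l'-j\ge2$. With $M=M(p,q)$, both
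$$O_1=M\cup Y[j',l]\quad\text{and}\quad O_2=P\cup Y[0,j]\cup M\cup Y[l',b]$$
are induced cycles. Their total size is
$$2|M|+(k+b+1)+2-(j'-j)-(l'-l),$$
which is odd. So one of them is even. If $k=1$, this contradicts (5).

Otherwise let $h,h'$ be the positions of the left and right exits, and let $y_e,y_f$ be their respective centres. Then $|M|\le a+1-h-h'$. So $|O_1|<L$ and
$$|O_2|\le L+k-\bigl(h+h'+l'-j-1\bigr).$$
The bracket exceeds $k$ if $h\ge k$ or $h'\ge k$. If neither holds, then (4) gives $h\ge e$ and $h'\ge b-f$. Since $l'-j\ge|e-f|$, the bracket is at least $b-1>k$. Thus $|O_2|<L$ too, a contradiction. This proves Claim 3.

**The case $k\ge2$.** Suppose $X$ is not plain. Let $i\le a-2$ be least such that $x_i$ has a left detour. Then $x_i$ also has a right detour. All exits are local, and each left centre is equal or adjacent to each right centre. So the centres form a subpath $D$ with at most three vertices. Each centre is adjacent to its exit, which lies in $H-C$, as required.

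**The case $k=1$.** We first show that every split exit $p$ is adjacent to the centre $y_t$ of every local exit $q$. By symmetry, let $N_Y(p)=\{y_0,y_j,y_{j+1}\}$, and suppose $p$ is not adjacent to $y_t$.

Then $y_t$ is an interior vertex of one of the paths $y_0\dots y_j$ and $y_{j+1}\dots y_b\,p_1\,y_0$. Call this path $R$. The induced cycle $R\cup\{p\}$ is odd by (5), so $|R|$ is even. Also $N_R(q)=N_Y(q)$.

Let $R_1$ be the part of $R$ from its first vertex to the first neighbour of $q$. Let $R_2$ be the part from the last neighbour of $q$ to its last vertex. Both $R_1\cup M(p,q)$ and $R_2\cup M(p,q)$ are induced cycles. Since $|R_1|+|R_2|=|R|\pm1$ is odd, one of them is even, contrary to (5).

So if there is a local exit, let $D$ be the set of centres. By Claim 3 it is a vertex or an edge, and it has the required properties.

It remains to consider the case where all exits are split. If all are adjacent to $y_0$, or all to $y_b$, take that vertex as $D$. Otherwise take any exits $p,q$ with
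$$N_C(p)=\{u,y_0,y_j,y_{j+1}\},\qquad N_C(q)=\{y_l,y_{l+1},y_b,v\}.$$
Suppose $j\ne l$. Let $R=Y[j+1,l]$ if $j<l$, and $R=Y[l+1,j]$ if $l<j$. Then $R\subseteq Y^*$, and $|R|=|j-l|$ is even and at most $b-3$.

If $p$ and $q$ are adjacent, then $R\cup\{p,q\}$ is an even hole. If they are not, then $R\cup\{p,q\}\cup X$ is an even hole. Either hole is shorter than $C$, a contradiction. So $j=l$ for every such pair. All exits are therefore adjacent to $y_j$, and we take $D=\{y_j\}$. ∎

## 7. The algorithm

**Step 0.** Search exhaustively for a hole of length four, and then for one of length six. If one is found, return it. Otherwise list the maximal cliques.

**Step 1.** Call $\mathrm{Complete}(X,x)$ for every four-vertex path $X$ and every vertex $x$.

**Step 2.** Consider every graph $H'=G-K$, where $K$ is a maximal clique, and every graph $H'=G-(N(z)\setminus\{z',z''\})$, where $z'zz''$ is an induced path. For each, compute all geodesics and do the following.

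- For all $c_1,\dots,c_4\in H'$, with $c_1=z$ in the star type, join cyclically consecutive $c_j$ by geodesics. Record the result if it is an even hole.
- For all $s,c,t\in H'$, let $X$ be $\operatorname{geo}_{H'}(s,c)$ followed by $\operatorname{geo}_{H'}(c,t)$. Call $\mathrm{Complete}(X,\operatorname{geo}_{H'}(s,t)^*)$.

**Step 3.** List *frames* $(u,v,P,F,Z)$ of two kinds.

- For each induced path $uxv$, take $P=x$, $F=V\setminus N[x]$ and $Z=\emptyset$.
- Let $Z$ range over the maximal cliques and the sets $N[z]\setminus\{z'\}$ with $z'\in N(z)$. For each ordered pair of distinct nonadjacent vertices $u,v$ and each $E\subseteq\{u,v\}$, take $P=\operatorname{geo}_{V\setminus Z}(u,v)^*$ and $F=W(P,u,v,E)\setminus Z$.

**Step 4.** For each frame, let $S$ range over $\emptyset$ and the sets
$$N[s]\cup N[N(s)\cap B],\qquad s\in V,\quad B\in\{\emptyset,\ V\setminus Z,\ F\setminus N[\{u,v\}]\}. \tag{6}$$
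For all $c\in V$ compute
$$Q_c=\operatorname{geo}_{F\setminus(S\cup N[v])}(u,c),\qquad Q'_c=\operatorname{geo}_{F\setminus(S\cup N[u])}(c,v).$$
Call $\mathrm{Complete}(Q_cQ'_c,P)$ for every $c$, where juxtaposition means concatenation. When $S=\emptyset$, also call $\mathrm{Complete}(Q_cQ'_{c'},P)$ for every ordered pair of adjacent vertices $c,c'$.

Choices for which a required path is empty or does not exist are skipped. Finally, return a shortest recorded hole. If nothing was recorded, report that $G$ has no even hole.

### Correctness

Everything recorded is an even hole. Suppose $G$ has an even hole and Step 0 does not stop. We show that a hole of length $L$ is recorded.

Call a frame *good* if there are a $uv$-path $X=x_0\dots x_a$ of $C$ and a set $W$ such that $(X,P)$ is a bypass, $X^*\subseteq F\subseteq W$, and one of the following holds for the detours defined by $W$:

- $X$ is plain; or
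- for some $i$, a set $S$ of the form (6) is disjoint from $X^*$ and meets the interior of every detour to $x_i$.

In the first case, $S=\emptyset$ gives $Q_{x_i}=X[0,i]$ and $Q'_{x_{i+1}}=X[i+1,a]$ for some $i$. In the second, the stated $S$ gives $Q_{x_i}=X[0,i]$ and $Q'_{x_i}=X[i,a]$. Either way Step 4 calls $\mathrm{Complete}(X,P)$. By Lemma 3, a good frame therefore suffices.

**Suppose $C$ is exceptional.** If some $N_C(x)$ is a four-vertex path $X$, then $(X,x)$ is a bypass. The same holds if the neighbours of a bridge $x$ are the ends of a four-vertex subpath $X$ of $C$. In these cases Step 1 succeeds.

Otherwise there is a bridge $x$ whose neighbours $u,v$ divide $C$ into paths $X,Y$ of odd length at least five. Then $(X,x)$ is a bypass. Properties (T1)–(T3) hold with $W=V\setminus N[x]$ and $\rho=2$: for (T2), close the path with $x$, and (T3) holds because $C$ is induced. By Lemma 5, with $S=N[s]$, the frame of the path $uxv$ is good.

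**Suppose $C$ is not exceptional.** In outcomes (a) and (b) of Lemma 4, Step 2 succeeds when $H'=H$. So assume outcome (c).

If $H$ has star type, name the sides so that $Y$ contains the edge $zz''$ in the theta case, and the vertex $z$ in the prism case. By (1), $X^*\cap Z=\emptyset$ for both types of $H$. In the prism case this remains true if $z'$ and $z''$ are interchanged.

By (1) also, $P\subseteq V\setminus Z\subseteq H$, so $\operatorname{geo}_{V\setminus Z}(u,v)$ has interior $P$. Thus Step 3 lists the frame $(u,v,P,F,Z)$ with $F=W\setminus Z\supseteq X^*$.

In the theta case this frame is good by Lemma 5, with $S=N[s]$. In the prism case assume $X$ is not plain, and take $i$ and $D$ from Lemma 6. It suffices to find $S$ of the form (6) with $N[D]\subseteq S$ and $S\cap X^*=\emptyset$. If $D=\{s\}$, take $S=N[s]$.

Now let $|D|\ge2$. If $H$ has star type, then $z\notin D$, since $z$ has no neighbour in $H-C$. So $D$ contains at most one of the two neighbours of $z$ in $C$, and we name them so that $z''\notin D$. For both types of $H$ we now have $D\cap Z=\emptyset$.

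*If $k\ge2$,* choose $s\in D\cap Y^*$ with $D\subseteq N[s]$, and take $B=V\setminus Z$. Then $N[D]\subseteq S$. A vertex of $S\cap X^*$ would be within $H$-distance two of $s$. Its $C$-distance from $s$ is at least three, and $r\ge3$, contrary to (c4).

*If $k=1$,* write $D=\{s,s'\}$ with $s'\in Y^*$, and take $B=F\setminus N[\{u,v\}]$. Then $s'\in B$, so $N[D]\subseteq S$.

Suppose $S$ meets $X^*$. Then some $w\in B$ is adjacent to $s$ and to a vertex of $X^*$. This $w$ lies in $H-C$ and is adjacent to none of $u,v,p_1$. So it is double, with one edge $x_gx_{g+1}$ in $X^*$ and one edge $y_jy_{j+1}$ in $Y$. By Lemma 2, $g+1+j$ is odd. The induced cycle
$$P\cup Y[0,j]\cup\{w\}\cup X[g+1,a]$$
has $a+3+j-g$ vertices. This number is even, since $a$ is odd, and it is at most $a+b+1<L$. This is a contradiction.

So the frame is good in every case.

### Running time

By Fact B, Step 2 considers $O(n^2)$ graphs of clique type and $O(n^3)$ of star type. It makes $O(n^6)$ hole tests and $O(n^6)$ calls to $\mathrm{Complete}$.

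There are $O(n^4)$ frames. Each needs $O(n)$ sets $S$, $O(n)$ single-source lightest-path computations, and $O(n^2)$ calls to $\mathrm{Complete}$.

In total, the algorithm performs $O(n^6)$ connector searches and $O(n^6)$ tests of whether a given walk is an induced path or cycle. Each takes $O(m)$ time. All other work, including writing down the walks, takes $O(n^7)$ time. Since $m\ge n-1$, this proves Theorem 1(a).

## 8. Using fast matrix multiplication

The $O(n^6)$ tests and searches all concern the same graph $G$, so we process them in batches of $n$.

Multiply the incidence vectors of the walks in a batch by the adjacency matrix. This gives the number of neighbours of every vertex in every walk. With $O(n)$ further time per walk, these counts decide the tests and determine the sources, sinks and free vertices of each search.

Two more products find the neighbours of the sources and of the sinks, which detects connectors with two vertices. Each remaining search asks for the distance in $G[\Phi]$ between two given subsets of its set $\Phi$ of free vertices. We need only these distances, because the hole finally chosen can be reconstructed by one ordinary search.

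**Proof of Theorem 1(c).** Any connector yields an even hole, so it suffices to know whether each distance is finite. By Fact C this takes $O(n^{2.38})$ time per batch. There are $O(n^5)$ batches, so the total time is $O(n^{7.38})$. ∎

**Proof of Theorem 1(b).** We use the standard separation of vertices of high and low degree. Put $\beta=\lceil n^{0.28}\rceil$ and $\Delta=n^{0.55}$, and partition $V$ into $O(n/\beta)$ blocks of size at most $\beta$.

For each block, one product of an $n\times\beta$ matrix and a $\beta\times n$ matrix gives, for every $\Phi$ in the batch and every vertex $w$, the number of neighbours of $w$ in $\Phi$ that lie in the block. Splitting these into $\beta\times\beta$ products, the total cost is $O((n/\beta)^3\beta^{2.38})=O(n^{2.83})$.

Call $w\in\Phi$ *low* if it has fewer than $\Delta$ neighbours in $\Phi$, and *high* otherwise. List the neighbours in $\Phi$ of each low vertex by scanning the blocks with a nonzero count. This takes $O(n/\beta+\Delta\beta)$ time per pair $(\Phi,w)$, and so $O(n^{2.83})$ time per batch.

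Now run the $n$ breadth-first searches together. A layer containing only low vertices is expanded using the lists. A search pauses when its current layer contains a high vertex. When all unfinished searches have paused, one $n\times n$ product expands all their current layers.

If a layer contains a high vertex, then it and its two adjacent layers contain at least $\Delta$ vertices. So each search pauses at most $3n/\Delta$ times, and these products cost $O((n/\Delta)\,n^{2.38})=O(n^{2.83})$ in total.

Each batch therefore takes $O(n^{2.83})$ time, and the algorithm takes $O(n^{7.83})$ time. ∎
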